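\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{Preliminaries*}{Preliminaries}

\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\bP{\mathbf{P}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cU{\mathcal{U}}
\def\cW{\mathcal{W}}
\def\cX{\mathcal{X}}
\def\gl{\mathfrak{gl}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
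\DeclareMathOperator{\rank}{rank}

\title{Rationality of Peskine sixfolds of discriminants 30 and 46}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every smooth Peskine sixfold in $\bP^9$ of discriminant $30$ or $46$ is rational. This gives two divisors of smooth rational varieties in the moduli space, whereas the rational examples of Benedetti--Faenzi and Ohmiya are singular. On both divisors the general member is birationally fibered in quintic del Pezzo surfaces over a rational fourfold. Together with the result of Benedetti--Faenzi in discriminant $22$, this covers all the discriminants $d<50$ with an associated K3 surface.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about Fano varieties of K3 type is whether they become rational when their Hodge structure comes from an actual K3 surface. We study this question for Peskine sixfolds. Let $V=V_{10}$ be a complex vector space of dimension ten and let $\sigma\in\wedge^3V^\vee$. Writing $\sigma_v=\sigma(v,\cdot,\cdot)$, the Peskine variety and the Debarre--Voisin variety of $\sigma$ are
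\[
X_1^\sigma=\{[v]\in\bP(V)\mid \rank\sigma_v\le 6\},\qquad
X_6^\sigma=\{[U_6]\in\Gr(6,V)\mid \sigma|_{U_6}=0\}.
\]
For general $\sigma$ they are respectively a Fano sixfold of index three and a hyperk\"ahler fourfold \cite{DV}.

The trivectors for which these varieties have additional Hodge classes form countably many divisors, labelled by a discriminant
\[
d=22,\ 24,\ 28,\ 30,\ 32,\ 40,\ 44,\ 46,\ 50,\ 52,\ 54,\ \dots
\]
There is an associated K3 surface for $d=22,30,46,50,54,\dots$; see \cite{BFFM}. The first three divisors are the divisors $\cD^{3,3,10}$, $\cD^{1,6,10}$ and $\cD^{4,7,7}$ of \cite{BS}.

Benedetti and Faenzi \cite{BF} proved that the general Peskine sixfold of discriminant $22$ is rational, and gave a sufficient condition for rationality in discriminant $24$. They conjectured that in the latter case it is enough that a certain Brauer class vanishes, and Ohmiya \cite{Ohm} proved this on a dense open subset of $\cD^{1,6,10}$. All these sixfolds are singular, because $\cD^{3,3,10}\cup\cD^{1,6,10}$ is precisely the locus where $X_1^\sigma$ fails to be a smooth sixfold. Benedetti and Faenzi also asked whether rationality is equivalent to the existence of an associated K3 surface. We prove rationality for the next two discriminants with an associated K3 surface.

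\begin{theorem*}[Proposition \ref{prop_fib30}, Theorem \ref{thm30}]
Every smooth Peskine sixfold of discriminant $30$ is rational. A general one is birational to a fibration in quintic del Pezzo surfaces over $\Gr(2,4)$.
\end{theorem*}

\begin{theorem*}[Proposition \ref{prop_fib46}, Theorem \ref{thm46}]
Every smooth Peskine sixfold of discriminant $46$ is rational. A general one is birational to a fibration in quintic del Pezzo surfaces over $\bP^4$.
\end{theorem*}

To our knowledge these are the first divisors of smooth rational Peskine sixfolds. We do not settle the question of Benedetti and Faenzi in full: the discriminants $d\geq 50$ and the irrationality of the very general member remain open.

Section \ref{sec30} treats discriminant $30$ by linear algebra, starting from a rational quartic curve in $X_6^\sigma$. For discriminant $46$ we have no normal form for $\sigma$. In Section \ref{sec46} we construct the fibration on sixfolds containing two disjoint linear spaces $\bP^3$, encode it in a sheaf of rank two, and deform this sheaf along a divisor. No computer calculation is used. Section \ref{sec_open} contains some questions.

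\begin{Preliminaries*}
We work over $\CC$. For a vector bundle $\cE$, $\bP(\cE)$ is the bundle of lines in $\cE$. For a coherent sheaf $\cF$ we put $\mathbb{P}(\cF)=\operatorname{Proj}\Sym\cF$. The hyperplane class of $\bP(V)$ is $h$, and we often write $X$ for $X_1^\sigma$. A subvariety and its cohomology class are denoted by the same letter. Bertini's theorem is used in the following form: if an affine space of sections of a vector bundle on a smooth variety surjects onto every fiber, then a general section is transverse to any given smooth locally closed subvariety of the total space.
\end{Preliminaries*}

\subsection{Review: Rationality of special cubic fourfolds}
For smooth cubic fourfolds, the first discriminants with an associated K3 surface are $14$, $26$ and $38$. Rationality is classical in the first case and is due to Russo and Staglian\`o \cite{RS} in the other two. Cubics containing two disjoint planes are rational and form a locus of codimension two, contained in the divisor of discriminant $14$ (see \cite{BRS}). This picture is the model for Section \ref{sec46}.

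We will use two general results. First, a smooth quintic del Pezzo surface over a field $k$ is $k$-rational (Enriques, Swinnerton-Dyer \cite{SD}). Second, in a smooth projective family over an irreducible base, if the very general fiber is rational then every fiber is rational (Kontsevich--Tschinkel \cite{KT}).

\subsection{Review of special Peskine sixfolds}\label{sec_review}
The following facts are in \cite{BS}; see also \cite[Section 2]{BFFM}. Let $\Omega\subset\wedge^3V^\vee$ be the open set where $X$ is a smooth sixfold. Then $\sigma\notin\Omega$ if and only if
\begin{equation}\label{eq_sing}
\sigma(V_3,V_3,V)=0\text{ for some }V_3\subset V,\quad\text{or}\quad \rank\sigma_v\le4\text{ for some }v\ne0 .
\end{equation}
The trivectors with $\sigma(U_4,V_7,V_7)=0$ for some flag $U_4\subset V_7$ form the irreducible divisor $\cD^{4,7,7}$, which meets $\Omega$.

Let $\sigma\in\Omega$. Then $X_6^\sigma$ is a smooth hyperk\"ahler fourfold. The Pfaffian resolution of $\cO_X$ gives $K_X=-3h$, $H^\bullet(\cO_X)=\CC$ and $H^\bullet(\cO_X(1))=V^\vee$. A vector $w$ is tangent to $X$ at $[v]$ if and only if $\sigma_w$ vanishes on $\ker\sigma_v$.

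If a skew-symmetric matrix of size $2k+1$ has a zero diagonal block of size $k+1$, then its Pfaffians of size $2k$ generate the ideal of maximal minors of the off-diagonal block. In particular, for $[U_6]\in X_6^\sigma$, the scheme $X\cap\bP(U_6)$ is the degeneracy scheme of $\sigma_v\colon V/U_6\to(U_6/v)^\vee$. When it has dimension three it is a Palatini threefold, and its class is denoted by $\pi$. We have
\[
h^6=15,\qquad h^3\pi=7,\qquad \pi^2=4.
\]

Following \cite{BFFM}, $X$ has \emph{discriminant $d$} if $H^6(X,\ZZ)$ contains a saturated lattice of Hodge classes of rank three and determinant $d$ which contains $h^3$ and $\pi$. Let $\cP_d\subset\Omega$ be the corresponding locus. If it is nonempty, it is an \emph{irreducible hypersurface}. Indeed, by the Hodge isometry of \cite[Theorem 1.1]{BS} it is the preimage of a Heegner divisor under the period map of $X_6^\sigma$, and this Heegner divisor is irreducible (\cite[Proposition 4.1]{DM}, \cite[Section 3]{BFFM}). Every small polarized deformation of $X_6^\sigma$ comes from a deformation of $\sigma$ \cite[Lemma 4.6]{DV}, so each component of $\cP_d$ is an invariant hypersurface dominating the Heegner divisor. There is only one such component, because the period map is birational on the moduli space of trivectors \cite[Theorem 1.8]{OG}.

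\section{Rationality of the Peskine sixfold for $\sigma$ in $\cP_{30}$}\label{sec30}

\subsection{A linear system of trivectors}
Let $U_2$, $E$, $A$ have dimensions $2$, $2$, $4$, and write
\[
V=U_2\oplus Y,\qquad Y=\Hom(E,A)=E^\vee\otimes A .
\]
The subspaces $U_t=U_2\oplus(t\otimes A)$, for $[t]\in\bP(E^\vee)$, form a rational quartic curve $\cC\subset\Gr(6,V)$. Its stabilizer $G\subset\GL(V)$ is generated by $\GL(U_2)$, $\GL(E)$, $\GL(A)$ and $\Hom(Y,U_2)$, and has dimension $39$. Let $L$ be the space of trivectors vanishing on every $U_t$. Then
\begin{equation}\label{eq_Lperp}
L^\perp=\bigoplus_{k=1}^3\wedge^{3-k}U_2\otimes(\Sym^kE^\vee\otimes\wedge^kA)\subset\wedge^3V .
\end{equation}
Fix a generator $e_1\wedge e_2$ of $\wedge^2E$. A quadratic form $q$ on $A$ defines a two-form on $Y$ by
\[
\omega_q(y,y')=q(y(e_1),y'(e_2))-q(y(e_2),y'(e_1)).
\]
By the Cauchy formula,
\[
L=(U_2^\vee\otimes\Sym^2A^\vee)\oplus(S_{2,1}E\otimes S_{2,1}A^\vee),\qquad\dim L=60 .
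\]
Thus $\sigma\in L$ consists of a pencil of quadrics $(q_u)_{u\in U_2}$, with $\sigma_u=\omega_{q_u}$, and of a trivector $\nu=\sigma|_Y$. We always take the pencil general. It is then diagonal in a basis $a_1,\dots,a_4$ of $A$, and it has four singular members, with kernels $\CC a_1,\dots,\CC a_4$.

A pencil in $\Sym^2A^\vee$ and a pencil in $S_{2,1}A^\vee$ are the data of Mukai's model for K3 surfaces of genus $16$ \cite{Muk}. Trivectors attached to these surfaces have been studied by Han \cite{Han} and Meng \cite{Meng}. We will check directly what we need about $L$.

\begin{lemma}\label{lem_eval}
Let $v=u+y$ with $u\in U_2$ and $0\ne y\in Y$.
\begin{enumerate}
\item If $\rank y=2$, then $L^\perp\cap(v\wedge\wedge^2V)=v\wedge\wedge^2U_2$. Equivalently, the forms $\sigma_v$, for $\sigma\in L$, are all the two-forms on $V/v$ for which $U_2$ is isotropic. Moreover the forms $\nu_y$ fill $\wedge^2(Y/y)^\vee$.
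\item If $v\in U_t$, then $L^\perp\cap(v\wedge\wedge^2V)=v\wedge\wedge^2U_t$. Equivalently, the forms $\sigma_v$ are all the two-forms on $V/v$ for which $U_t/v$ is isotropic.
\end{enumerate}
\end{lemma}

\begin{proof}
Acting by $G$ we may assume $v=y$, and then treat the summands of \eqref{eq_Lperp} separately. The case $k=1$ is clear. Let $k\in\{2,3\}$ and let $\xi\in\Sym^kE^\vee\otimes\wedge^kA$ be divisible by $y$. For $f_1,\dots,f_k\in E$ put $H_i=y(f_i)^\perp\subset A^\vee$. Since $f_i\otimes H_i\subset y^\perp$, the element $\xi(f_1,\dots,f_k)\in\wedge^kA$ is orthogonal to $H_1\wedge\dots\wedge H_k$. This product is the whole of $\wedge^kA^\vee$ if $H_1\neq H_2$ or if $H_1=A^\vee$. When $y$ has rank two, general $f_i$ give $\xi=0$. When $y=t\otimes a$, taking $f_1\in\ker t$ gives $\xi\in t^k\otimes\wedge^kA=\wedge^k(t\otimes A)$.
\end{proof}

\begin{proposition}\label{prop_smooth30}
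A general $\sigma\in L$ belongs to $\Omega$.
\end{proposition}

\begin{proof}
We exclude both conditions in \eqref{eq_sing}. On $\bP(U_2)$ we have $\rank\sigma_u=2\rank q_u\ge6$. In case (1) of Lemma \ref{lem_eval}, the point $[v]$ varies in dimension $9$ and the condition $\rank\sigma_v\le4$ has codimension $10$. In case (2), $[v]$ varies in dimension $6$ and the condition has codimension at least $7$: the block $V/U_t\to(U_t/v)^\vee$ must have rank at most two, which is an irreducible condition of codimension $6$, and this is not sufficient.

A space $V_3$ with $\sigma(V_3,V_3,V)=0$ is a singular point of the hyperplane section of $\Gr(3,V)$ defined by $\sigma$. For general $\sigma\in L$ such a point lies in the base locus, so $\wedge^3V_3\subset L^\perp$. If $0\neq u\in V_3\cap U_2$, then $V_3\subset\ker\sigma_u=U_2\oplus(E^\vee\otimes a_i)$ for some $i$. This forces $\sigma$ to vanish on that four-dimensional space, which is false. Hence $V_3\cap U_2=0$, and Lemma \ref{lem_eval} gives $V_3\subset U_t$ for some $t$.

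These spaces $V_3$ form a $G$-orbit of dimension $10$, represented by $t\otimes A_3$. If $t,t'$ is a basis of $E^\vee$, the $12$-dimensional space $\wedge^2(t\otimes A_3)\wedge(t'\otimes A)$ meets $L^\perp$ in the line $t^2t'\otimes\wedge^3A_3$. So each $V_3$ imposes at least $11$ conditions on $L$, and none occurs for general $\sigma$.
\end{proof}

\subsection{The divisor and its discriminant}

\begin{lemma}\label{lem_dim30}
The set $\GL(V)\cdot L$ has codimension at most one in $\wedge^3V^\vee$.
\end{lemma}

\begin{proof}
The pairs $(g\cC,g\sigma)$, with $g\in\GL(V)$ and $\sigma\in L$, form an irreducible variety of dimension $61+60=121$. Since $\dim\wedge^3V^\vee=120$, it is enough to show that, for general $\sigma\in L$, the curve $\cC$ is not a general member of a family of dimension at least three in $X_6^\sigma$.

Such a family cannot cover $X_6^\sigma$. If it swept out a divisor, infinitely many of the curves would pass through a general point of it. The maximal rationally connected quotient of the divisor would then have dimension at most one, and the symplectic form would vanish on a hypersurface, which is impossible. So the family sweeps out a surface. Two general points of $\cC$ then lie on infinitely many of the curves, whence $h^0(T_{X_6^\sigma}|_\cC(-2))\geq2$, where the twist is on $\cC\simeq\bP^1$.

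We have $T_{\Gr(6,V)}|_\cC=\mathcal{H}om(U_2\oplus A(-1),A(1))$, so the sections of $T_{\Gr(6,V)}|_\cC(-2)$ are the elements $\gamma\in\End(A)$. At $U_t$ the corresponding tangent direction kills $U_2$ and sends $t\otimes a$ to $t'\otimes\gamma a$, where $t\wedge t'=1$. Suppose that it is tangent to $X_6^\sigma$ for all $t$. Then $\gamma$ is self-adjoint for every $q_u$, so $\gamma a_i=\gamma_ia_i$ with $\gamma_i\in\CC$. For distinct $i,j,k$ we also get
\[
\gamma_im_i(t)+\gamma_jm_j(t)+\gamma_km_k(t)=0,
\]
where $m_i(t)=\nu(t'\otimes a_i,t\otimes a_j,t\otimes a_k)$ and $m_j,m_k$ are obtained by cyclic permutation. These are general linear forms in $t$ subject to $m_i+m_j+m_k=0$. Hence $\gamma$ is a scalar, a contradiction.
\end{proof}

\begin{proposition}\label{prop_disc30}
The set $\Omega\cap(\GL(V)\cdot L)$ is dense in $\cP_{30}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem_dim30} and the irreducibility of $\cP_{30}$, it suffices to show that a general $\sigma\in L$ has discriminant $30$. Let $\cU$, $\cQ$ be the tautological bundles restricted to $\cC$, let $\cW=\bP(\cU)$, and let $f$ be the class of a fiber of $\cW\to\cC$. On $\cW$ we have $h^6=4$ and $h^5f=1$. The map $\cW\to\bP(V)$ is an embedding over the complement of $\bP(U_2)$, with normal bundle $N_\cW=\cQ(h)/\cO(2f)$. Thus
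\[
c_1(N_\cW)=4h+2f,\qquad c_2(N_\cW)=6h^2+4hf .
\]
The preimage of $X$ in $\cW$ is the degeneracy scheme of $\cQ\to\cF=(\cU/\cO(-h))^\vee(h)$. Let $Z\subset X$ be its image. The set $X\cap\bP(U_2)$ consists of four points. By Lemma \ref{lem_eval}(2) and Bertini, outside a finite subset $Z$ is a smooth fourfold and the kernel of $\cQ\to\cF$ is a line bundle $\cO(-\zeta)$. A general hyperplane misses this finite set, so we may ignore it in all products divisible by $h$.

The class $\zeta^k$ on $Z$ pushes forward to $c_{k+2}(\cF-\cQ)$ on $\cW$, and
\begin{align*}
c(\cF-\cQ)&=\frac{(1+h)^2(1+h+f)^4}{(1+2h)(1+f)^4}\\
&=1+4h+(7h^2-4hf)+(6h^3-12h^2f)+(3h^4-16h^3f)+\cdots
\end{align*}
Therefore on $Z$ we have
\[
h^4=24,\quad h^3f=7,\quad h^3\zeta=12,\quad h^2f\zeta=6,\quad h^2\zeta^2=-4,\quad hf\zeta^2=3 .
\]
The bundle $N_{Z/\cW}=\mathcal{H}om(\ker,\operatorname{coker})$ has first Chern class $4h+\zeta$, and $N_{X/\bP(V)}$ has first Chern class $7h$. So the excess line bundle $N_\cW/N_{Z/X}=N_{X/\bP(V)}/N_{Z/\cW}$ has class $3h-\zeta$, and
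\[
c_2(N_{Z/X})=3h^2-2hf-2h\zeta+2f\zeta+\zeta^2 .
\]
The fibers of $Z$ over $\cC$ are Palatini threefolds. Hence $(hZ)^2=c_2(N_{Z/X})h^2=42$ and $\pi\cdot hZ=c_2(N_{Z/X})hf=12$. The Gram matrix of $h^3,\pi,hZ$ is
\[
\begin{pmatrix}15&7&24\\7&4&12\\24&12&42\end{pmatrix}.
\]
Its determinant is $30$, which is squarefree, so the lattice is saturated.
\end{proof}

\subsection{A fibration over $\Gr(2,4)$}

\begin{proposition}\label{prop_fib30}
Let $\sigma\in L$ be general. The rational map $X\dashrightarrow\Gr(2,A)$ sending $[u+y]$ to the image of $y$ is dominant, and its generic fiber is birational to a smooth quintic del Pezzo surface over $\CC(\Gr(2,A))$.
\end{proposition}

\begin{proof}
Fix a general plane $A_2\subset A$ and an isomorphism $y_0\colon E\to A_2$. The points of $\bP(V)$ over $[A_2]$ are the points $v=u+y_0g$ with $g\in\End(E)$ invertible. No nonzero $q_u$ has $A_2$ in its kernel, so
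\[
T_6=\{w\in Y\mid\omega_{q_u}(y_0,w)=0\text{ for all }u\in U_2\}
\]
has dimension six. Put $T_5=T_6/\CC y_0$. Write $S_{2,1}E=\wedge^2E\otimes E$, and let $g\nu$ be the result of applying $g$ to the factor $E$ only. It is \emph{linear} in $g$, and
\[
\omega_q(wg,w'g)=\det g\cdot\omega_q(w,w'),\qquad
\nu(wg,w'g,w''g)=\det g\cdot(g\nu)(w,w',w'').
\]
For $v=u+y_0g$, the plane $U_2$ is isotropic for $\sigma_v$, meets $\ker\sigma_v$ trivially, and has orthogonal $U_2\oplus T_6g$. It follows that $\rank\sigma_v=4+\rank\phi(u,g)$, where $\phi$ is the linear map
\[
\phi\colon U_2\oplus\End(E)\to\wedge^2T_5^\vee,\qquad
\phi(u,g)=\big(\omega_{q_u}+(g\nu)_{y_0}\big)|_{T_5}.
\]
So the fiber over $[A_2]$ is the open subset $\{\det g\ne0\}$ of the Pfaffian scheme
\[
\Sigma=\{\rank\phi\le2\}\subset\bP(U_2\oplus\End(E))=\bP^5 .
\]
We claim that, for general $\nu$, the map $\phi$ is injective and $\Sigma$ is a smooth surface meeting $\{\det g=0\}$ in a curve. We argue according to the rank of $g$.

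\emph{Rank two.} By Lemma \ref{lem_eval}(1), $\phi(u,g)$ ranges over all of $\wedge^2T_5^\vee$ as $\nu$ varies, so Bertini applies.

\emph{Rank one.} Choose a basis of $E$ whose first vector spans the image of $g$. Write $w=(w_1,w_2)\in A\oplus A$ and $y_0=(b_1,b_2)$. Then
\[
(g\nu)_{y_0}(w,w')=n(w_1,w_1';b_2)+n(b_1,w_1;w_2')-n(b_1,w_1';w_2),
\]
where $n$ is an arbitrary linear form on $\wedge^2A\otimes A$ vanishing on $\wedge^3A$. Identify $Y/y_0$ with $A'\oplus A$, where $A'$ is a complement of $\CC b_1$. The subspace $(\wedge^2A'\otimes b_2)\oplus((b_1\wedge A')\otimes A)$ meets $\wedge^3A$ trivially. Indeed, the image in $\wedge^2(A/b_1)\otimes A$ of a nonzero element of $\wedge^3A$ either has rank three, or is a nonzero element of $\wedge^2(A/b_1)\otimes b_1$. Thus $(g\nu)_{y_0}$ is an arbitrary two-form vanishing on $0\oplus A$.

Since $b_1$ is not a multiple of any $a_i$, the space $T_2=T_5\cap(0\oplus A)$ has dimension two. Hence $\phi(u,g)$ ranges over the hyperplane of forms vanishing on $T_2$. In this hyperplane, the Pfaffian scheme is the cone over a Schubert divisor of $\Gr(2,5)$. It has codimension three and is smooth outside $\wedge^2(T_5/T_2)^\vee$, which has codimension six. The locus $\{\rank g=1\}$ is a smooth fourfold. By Bertini, $\phi$ does not vanish on it and $\Sigma$ cuts it in a smooth curve. Since $\Sigma$ has dimension at least two everywhere, it is a smooth surface along this curve.

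\emph{Rank zero.} If $q_u$ is nondegenerate, then $T_6$ has codimension two in a symplectic space of dimension eight. Otherwise $T_6$ does not contain $\ker\omega_{q_u}=E^\vee\otimes a_i$, because $A_2$ is general, so its image has codimension at most one in a symplectic space of dimension six. In both cases $\rank\phi(u,0)=4$.

This proves the claim. Thus $\Sigma$ is a smooth linear section of $\Gr(2,5)$ of dimension two, that is, a quintic del Pezzo surface. We may choose $y_0$ over the field $\CC(\Gr(2,A))$, and the whole construction is then defined over this field.
\end{proof}

\begin{theorem}\label{thm30}
For every $\sigma\in\cP_{30}$ the sixfold $X_1^\sigma$ is rational.
\end{theorem}

\begin{proof}
For general $\sigma\in\cP_{30}$ this follows from Propositions \ref{prop_disc30} and \ref{prop_fib30} and from \cite{SD}. It extends to all $\sigma\in\cP_{30}$ by \cite{KT}.
\end{proof}

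\section{Rationality of the Peskine sixfold for $\sigma$ in $\cP_{46}$}\label{sec46}

\subsection{Sixfolds containing a $\bP^3$}\label{sec_one}
Fix a flag $U_4\subset V_7\subset V$, and put $D=V_7/U_4$, $C=V/V_7$ and $P=\bP(U_4)$. Let $L_1$ be the space of trivectors with $\sigma(U_4,V_7,V_7)=0$. For $\sigma\in L_1$ we have $P\subset X$, and $\sigma$ induces an element $\sigma|_{V_7}\in\wedge^3D^\vee$ and a tensor
\[
\tau\colon V_7\otimes U_4\otimes C\to\CC ,
\]
subject only to being skew-symmetric on $U_4\otimes U_4$. We say that the flag is \emph{general for $\sigma$} if $\sigma|_{V_7}\ne0$ and $\tau$ lies in a dense open set, invariant under the stabilizer of the flag, on which Lemmas \ref{lem_B} and \ref{lem_xi} below hold.

On $\bP(V_7)$, the tensor $\tau$ is a map $U_4\otimes\cO(-1)\to C^\vee\otimes\cO$. Let $\cM$ be its cokernel and $B$ the scheme defined by its maximal minors. Let $\Theta\subset B$ be the locus where its rank is at most one, and put $B^\circ=B\setminus\Theta$. On $B^\circ$ the kernel is $\cU_2(-1)$, for a rank two subbundle $\cU_2\subset U_4\otimes\cO$ with $\wedge^2\cU_2=\cM(-2)$. Restricting $\tau$ to $\wedge^2\cU_2$ gives a map
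\[
\lambda\colon C\otimes\cO_{B^\circ}\to\cM^{-1}(2).
\]

\begin{lemma}\label{lem_B}
For general $\tau$ the following hold.
\begin{enumerate}
\item The scheme $\widetilde B=\{([v],[c])\in\bP(V_7)\times\bP(C)\mid\tau(v,U_4,c)=0\}$ is a $\bP^2$-bundle over $\bP(C)$. The scheme $B$ is an integral Cohen--Macaulay fourfold, $\Theta$ is finite and disjoint from $P$, and $\widetilde B\to B$ is an isomorphism over $B^\circ$.
\item The set $B\cap P$ is a smooth quadric surface $Q_0$, and the zero scheme of $\lambda$ is $Q_0$. We have $\cM|_{Q_0}=\cO(2,0)$, with space of sections $C^\vee$.
\end{enumerate}
\end{lemma}

\begin{proof}
A general net of two-forms on $U_4$ can be written with $U_4=S\otimes S'$, $\dim S=\dim S'=2$, $C=\Sym^2S^\vee$ and
\[
\tau(s\otimes s',r\otimes r',c)=c(s,r)\,s'\wedge r'.
\]
For $v\in U_4$ of rank two, $\tau_v\colon U_4\to C^\vee$ is onto. For $v=s\otimes s'$ it has kernel $S\otimes s'$ and cokernel $\Sym^2(S/s)$. This gives $\Theta\cap P=\emptyset$, $Q_0=\bP(S)\times\bP(S')$ and the description of $\cM|_{Q_0}$. Outside $P$ the matrix $\tau_v$ is arbitrary, so $\Theta$ is finite by Bertini.

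Let $c_s\in C$ be the square of the linear form vanishing at $s$. The expression
\begin{equation}\label{eq_31}
\tau(v,s\otimes s',c_s)
\end{equation}
defines a general linear map from $D$ to the forms of bidegree $(3,1)$ on $Q_0$. These forms have no common zero, so $\tau(\cdot,\cdot,c)\colon V_7\to U_4^\vee$ is onto for every $c\neq 0$. Hence $\widetilde B=\mathbb{P}(\cM)$ is a $\bP^2$-bundle, and (1) follows.

The planes in $U_4$ isotropic for the whole net form the smooth conic $\{S\otimes s'\}$. So the zero scheme of $\lambda$ is the scheme of pairs $([v],[s'])$ with $[v]\notin\Theta$ and $\tau(v,S\otimes s',C)=0$. No nonzero form of our general net of bidegree $(3,1)$ vanishes on a line $\bP(S)\times[s']$, because this is a condition of codimension two for each $[s']$. Thus, for every $s'$, the solutions $v$ form exactly the plane $S\otimes s'$. The zero scheme is therefore a $\bP^1$-bundle over $\bP(S')$, namely $Q_0$.
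\end{proof}

By \cite[Theorem A2.10]{Eis}, the sheaves $\cO_B$, $\cM$ and $\Sym^2\cM$ on $\bP(V_7)$ have the resolutions
\begin{equation}\label{eq_res}
\begin{gathered}
0\to\cO(-4)^3\to\cO(-3)^4\to\cO,\qquad
0\to\cO(-4)\to\cO(-1)^4\to\cO^3,\\
0\to\cO(-2)^6\to\cO(-1)^{12}\to\cO^6 .
\end{gathered}
\end{equation}
In particular they have depth four, $\deg B=6$, $\omega_B=\cM(-3)$ and $H^\bullet(\cM)=C^\vee$.

For the rest of this subsection, assume that $\sigma\in\Omega$ and that the flag is general for $\sigma$. For $v\in V_7\setminus U_4$, the form $\sigma_v$ is nondegenerate on a complement of $U_4+\CC v$ in $V_7$. Splitting off this plane leaves a skew-symmetric matrix of size seven, with $U_4$ isotropic and off-diagonal block $\tau_v$. Hence $X\cap\bP(V_7)=B$ as schemes outside $P$. So $B\subset X$, and its ideal $I_B\subset\cO_X$ satisfies
\begin{equation}\label{eq_IB}
H^\bullet(I_B)=0,\qquad H^\bullet(I_B(1))=C^\vee,\qquad R\mathcal{H}om(\cO_B,\cO_X)=\cM[-2].
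\end{equation}
Moreover $C^\vee$ generates $I_B(1)$ outside $P$. Let $N$ be the normal bundle of $B^\circ$ in $X$, so that $\det N=\cM$.

\begin{lemma}\label{lem_N}
There is an exact sequence on $B^\circ$
\begin{equation}\label{eq_N}
0\to\cM^{2}(-3)\to\cM(-1)^{\oplus3}\to N\to\cO_{Q_0}(0,-2)\to0 .
\end{equation}
We have $\Ext^1(I_B,I_B)=0$ and $\dim\Ext^2(I_B,I_B)\le1$. Finally, $(hB)^2=5$ and $\pi=P+hB$.
\end{lemma}

\begin{proof}
Since $\cU_2\subset\ker\sigma_v$, the natural map $N\to N_{\bP(V_7)/\bP(V)}=C\otimes\cO(1)$ lands in the kernel of $\lambda(1)$. It is an isomorphism onto this kernel outside $Q_0$, hence everywhere, as both sheaves are reflexive. This gives
\begin{equation}\label{eq_N2}
0\to N\to C\otimes\cO(1)\to I_{Q_0}\otimes\cM^{-1}(3)\to0 .
\end{equation}
Locally along $Q_0$ we can write $\lambda=(z_1,z_2,0)$, where $z_1,z_2$ are equations of $Q_0$. So the only higher homology of the Koszul complex $\wedge^\bullet(C\otimes\cM(-2))$ is $H_1=\det N_{Q_0/B}\otimes\cM^3(-6)$. Twisting by $\cM^{-1}(3)$ gives \eqref{eq_N}, because
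\[
\det N_{Q_0/B}\otimes\cM^2(-3)=\omega_{Q_0}\otimes\cM=\cO(0,-2).
\]

By \eqref{eq_res}, $\cM(-1)$ and $(\Sym^2\cM)(-3)$ are acyclic on $B$. They have depth four, so their cohomology on $B^\circ$ vanishes in degrees at most two. Thus $H^0(B^\circ,N)=0$ and $h^1(B^\circ,N)\le1$. Since $I_B$ has depth at least five, the groups $\Ext^i(I_B,I_B)$ for $i\le2$ can be computed on $X\setminus\Theta$. There the nonzero local Ext sheaves are $\cO$ and $N$, in degrees $0$ and $1$, and $H^1(\cO)=H^2(\cO)=0$. The claims on $\Ext^1$ and $\Ext^2$ follow.

Put $\eta=c_1(\cM)$. The fourfold $\widetilde B$ is cut out by four divisors of class $h+\eta$ in $\bP^6\times\bP^2$, so on it $h^4=6$, $h^3\eta=4$ and $h^2\eta^2=1$. By \eqref{eq_N2}, $c_2(N)=3h^2-3h\eta+\eta^2-Q_0$, whence $(hB)^2=18-12+1-2=5$. Any $U_6$ between $U_4$ and $V_7$ lies in $X_6^\sigma$, and $X\cap\bP(U_6)$ is supported on the union of $P$ and a hyperplane section of $B$. As $7=1+6$, we get $\pi=P+hB$.
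\end{proof}

\subsubsection{Digression: conormal vectors}
The \emph{support} of $\xi\in\wedge^3V$ is the smallest subspace whose third exterior power contains $\xi$. Put
\[
\cN_\sigma=(\gl(V)\cdot\sigma)^\perp=\{\xi\in\wedge^3V\mid\sigma(\alpha\lrcorner\,\xi,\cdot)=0\text{ for all }\alpha\in V^\vee\}.
\]

\begin{lemma}\label{lem_conormal}
\begin{enumerate}
\item If $\sigma\in\Omega$, every nonzero element of $\cN_\sigma$ has support of dimension at least seven.
\item If a linear subspace $L'\subset\wedge^3V^\vee$ does not meet $\Omega$, then for general $\sigma\in L'$ the space $\cN_\sigma\cap L'^\perp$ contains a nonzero element with support of dimension at most five.
\end{enumerate}
\end{lemma}

\begin{proof}
The nonzero trivectors with support of dimension at most six have the normal forms
\[
e_{123},\qquad e_{123}+e_{145},\qquad e_{123}+e_{456},\qquad e_{124}+e_{135}+e_{236}.
\]
If the second lies in $\cN_\sigma$, then $\rank\sigma_{e_1}\le4$. If one of the others does, then $\sigma(V_3,V_3,V)=0$ for $V_3=\langle e_1,e_2,e_3\rangle$. This proves (1).

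Let $\sigma\notin\Omega$. In the first case of \eqref{eq_sing} we have $\wedge^3V_3\subset\cN_\sigma$. In the second, take $v\in V_6\subset\ker\sigma_v$. The map $\sigma\colon\wedge^2(V_6/v)\to(V/v)^\vee$ kills some $\beta\ne0$, since $10>9$, and then $v\wedge\beta\in\cN_\sigma$. So in (2) there is an irreducible variety of pairs $(\sigma,\xi)$ dominating $L'$, with $\xi\in\cN_\sigma$ in one of the first two orbits above. Differentiate $\langle\sigma,\xi\rangle=0$ at a general point. Since $\dot\xi\in\gl(V)\cdot\xi$, we have $\langle\sigma,\dot\xi\rangle=0$. Hence $\langle\dot\sigma,\xi\rangle=0$ for all $\dot\sigma\in L'$.
\end{proof}

\begin{lemma}\label{lem_xi}
If $\sigma\in L_1$, $\sigma|_{V_7}\neq0$ and $\tau$ is general, then $\cN_\sigma\cap L_1^\perp$ is a line, spanned by a trivector with support $V_7$.
\end{lemma}

\begin{proof}
For general $\sigma\in L_1$ this space is the conormal space of the divisor $\cD^{4,7,7}$, so the claim follows from Lemma \ref{lem_conormal}(1). It remains to see that the space depends only on $\tau$ when $\sigma|_{V_7}\ne0$. Let $\xi\in L_1^\perp=U_4\wedge\wedge^2V_7$. The forms $\sigma(\alpha\lrcorner\,\xi,\cdot)$ all vanish on $V_7$ if and only if $\xi\in\wedge^2U_4\wedge V_7$. In that case $\alpha\lrcorner\,\xi\in U_4\wedge V_7$, and the remaining conditions involve only $\tau$.
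\end{proof}

\subsection{Sixfolds containing two disjoint $\bP^3$'s}\label{sec_two}
Write
\[
V=U\oplus U'\oplus W\oplus W'\oplus\CC e\oplus\CC e',
\]
where the first four summands have dimension two, and consider the flags
\begin{align*}
U_4=U\oplus W&\subset V_7=U_4\oplus U'\oplus\CC e,\\
U_4'=U'\oplus W'&\subset V_7'=U_4'\oplus U\oplus\CC e' .
\end{align*}
Objects attached to the second flag carry a prime. Thus $P\cap P'=\emptyset$, $C=W'\oplus\CC e'$ and $V_7\cap V_7'=U\oplus U'$. Let $L_0=L_1\cap L_1'$. This space is preserved by the involution exchanging the primed and unprimed summands.

\begin{proposition}\label{prop_smooth46}
For general $\sigma\in L_0$, both flags are general for $\sigma$, and $\sigma\in\Omega$.
\end{proposition}

\begin{proof}
The space $L_0$ is defined by the vanishing of certain coordinates of $\sigma$. These do not include $\sigma|_{V_7}$, and the conditions they impose on $\tau$ are
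\begin{equation}\label{eq_tau}
\tau(U,U,W')=0,\qquad\tau(U',U,C)=0 .
\end{equation}
We show that a general $\tau$ satisfies \eqref{eq_tau} for suitable planes $U\subset U_4$, $W'\subset C$ and $U'\subset V_7$ with $U'\cap U_4=0$. Fix a basis $s_1,s_2$ of $S$. Evaluating \eqref{eq_31} at $s_1$ and $s_2$ gives two general maps $S'\to D^\vee$. Their images meet in a line. So there are independent vectors $s_1',s_2'\in S'$ such that the two linear forms $\tau(\cdot,s_i\otimes s_i',c_{s_i})$ are proportional. Take
\[
U=\langle s_1\otimes s_1',s_2\otimes s_2'\rangle,\qquad W'=\langle c_{s_1},c_{s_2}\rangle .
\]
Then $\tau(U,U,W')=0$, and the map $V_7\to(U\otimes C)^\vee$ has rank at most five. Its kernel meets $U_4$ in $(S\otimes s_1')\cap(S\otimes s_2')=0$, and we take for $U'$ a plane in this kernel. Thus the first flag is general for general $\sigma\in L_0$, and by symmetry so is the second.

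Let $\mathfrak p,\mathfrak p'\subset\gl(V)$ be the stabilizers of the flags, and let $\xi,\xi'$ be given by Lemma \ref{lem_xi}. The action on $\sigma$ defines a map $\gl(V)/\mathfrak p\to\wedge^3V^\vee/L_1$ between spaces of dimensions $33$ and $34$. Its cokernel is dual to $\CC\xi$, so it is injective. The same holds for the second flag. Therefore
\[
\gl(V)/(\mathfrak p\cap\mathfrak p')\to\wedge^3V^\vee/L_0
\]
is injective. Counting coordinates, the source has dimension $66-4=62$ and the target has dimension $68-4=64$. Hence $\cN_\sigma\cap L_0^\perp=\langle\xi,\xi'\rangle$.

By Lemma \ref{lem_conormal}(2), it suffices to show that no $\theta=a\xi+a'\xi'$ with $aa'\ne0$ has support $T$ of dimension at most five. Since $V_7+V_7'=V$, contraction with $\theta$ is injective on $V_7^\perp$ and on $V_7'^\perp$. These spaces therefore have three-dimensional images $K,K'\subset T^\vee$, and $\theta(K,K',\cdot)=0$. This is absurd if $\dim T=3$. If $\dim T=5$, write $\theta=v\wedge\beta$ with $\beta\in\wedge^2(T/v)$ of rank four. For $\alpha\in K$, the kernel of $\alpha\lrcorner\,\theta$ contains $K'$, so its rank is at most two, and this forces $\alpha(v)=0$. The same holds for $K'$. Then $K$ and $K'$ are orthogonal three-dimensional subspaces of the symplectic space $(T/v)^\vee$ of dimension four, which is impossible.
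\end{proof}

From now on we fix a general $\sigma_0\in L_0$ and write $X=X_1^{\sigma_0}$. Let $x\in C^\vee=H^0(\cM)$ be an equation of $W'\subset C$. Let $R\subset\widetilde B$ be its zero divisor, which is a $\bP^2$-bundle over $\bP(W')$, and put $R^\circ=R\cap B^\circ$.

\begin{lemma}\label{lem_meet}
\begin{enumerate}
\item The fourfolds $B$ and $B'$ meet transversally along a smooth quadric surface $Q\subset B^\circ\cap B'^\circ$. The scheme $B\cap P'$ is the line $\bP(U')$.
\item The quadric $Q$ is a divisor in $R^\circ$, and $H^0(R^\circ,N|_{R^\circ}(Q))=0$.
\item We have $hP\cdot(h^2+B+B')=hP'\cdot(h^2+B+B')=0$. The classes $h^3$, $\pi$, $h(B+B')$ span a saturated lattice of determinant $46$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The trivector $\sigma_0$ induces a general isomorphism $\mu\colon U\oplus U'\to W^\vee\otimes W'^\vee$. Let $Q=\{\det\mu=0\}$. At $v=u+u'\in U\oplus U'$, the matrix $\tau_v$ is block triangular by \eqref{eq_tau}. Its diagonal blocks are $\mu(v)\colon W\to W'^\vee$ and $\sigma_0(u,\cdot,e')\colon U\to\CC$. Thus the ideal of $B\cap\bP(U\oplus U')$ is $\det\mu\cdot I_{\bP(U')}$, and similarly for $B'$. It follows that $B\cap P'=\bP(U')$ and $B\cap B'=Q$ as schemes. Along $Q$ the tangent spaces of $B$ and $B'$ meet in dimension two inside $T_X$. So both have dimension four and they are transverse. In particular $Q$ avoids $\Theta$ and $\Theta'$, where the minors vanish to second order.

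(2) We have $R=\bP(\cE)$, where $\cE=\ker(V_7\otimes\cO\to U_4^\vee\otimes\cO(1))$ has degree $-4$ on $\bP(W')$. The quadric $Q$ corresponds to the subbundle
\[
\ker\big((U\oplus U')\otimes\cO\to W^\vee\otimes\cO(1)\big)=\cO(-1)^2,
\]
with quotient $\cO(-2)$. So $Q$ has class $h-2\eta$ on $R$. Also $h$ is ample on $R$, hence $R\setminus R^\circ$ is finite. The section $x$ is a nonzerodivisor on every term of \eqref{eq_N}. Restricting to $R^\circ$ and twisting by $Q$, we get an exact sequence
\[
0\to\cO(-2h)\to\cO(-\eta)^{\oplus3}\to N|_{R^\circ}(Q)\to\cO_{R\cap Q_0}(-3,-1)\to0 .
\]
The curve $R\cap Q_0$ has type $(2,0)$ on $Q_0$, and the last sheaf has degree $-1$ on its lines, so it has no sections. The groups $H^0(\cO(-\eta))$ and $H^1(\cO(-2h))$ vanish on the smooth threefold $R$, hence on $R^\circ$. This proves (2).

(3) By (1), $P\cdot hB'=1$ and $hB\cdot hB'=2$. Lemma \ref{lem_N} then gives
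\[
\pi P=(P'+hB')P=1,\qquad \pi\cdot hB=4-1=3,\qquad P\cdot hB=3-5=-2 .
\]
So $hP\cdot(h^2+B+B')=1-2+1=0$, and likewise for $P'$. The Gram matrix is
\[
\begin{pmatrix}15&7&12\\7&4&6\\12&6&14\end{pmatrix},
\]
and its determinant is the squarefree number $46$.
\end{proof}

\subsection{A rigid sheaf of rank two}
Each of the sheaves $I_B$ and $I_{B'}$ contributes one obstruction to deforming their direct sum. We now show that passing to a nonsplit extension removes one of the two.

\begin{proposition}\label{prop_rigid}
There is a nonsplit extension $0\to I_B\to\cG\to I_{B'}\to0$ on $X$. It satisfies $\Ext^1(\cG,\cG)=0$ and $\dim\Ext^2(\cG,\cG)\le1$.
\end{proposition}

\begin{proof}
By \eqref{eq_IB} and transversality,
\[
\Ext^i(I_B,I_{B'})=\Ext^{i+1}(\cO_B,I_{B'})=H^{i-1}(B,\cM\otimes I_{Q/B}).
\]
The restriction $H^\bullet(\cM)\to H^\bullet(\cM|_Q)$ is the surjection $C^\vee\to W'^\vee$. Therefore $\Ext^1(I_B,I_{B'})=\CC x$ and the other groups $\Ext^i(I_B,I_{B'})$ vanish. Symmetrically, $\Ext^\bullet(I_{B'},I_B)=\CC x'$ in degree one. Let $\cG$ be the extension defined by $x'$.

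By transversality, restriction to $B^\circ$ gives an exact sequence
\begin{equation}\label{eq_GB}
0\to N^\vee\to\cG|_{B^\circ}\to I_{Q/B^\circ}\to0 .
\end{equation}
It does not split. Indeed, near a point of $Q$, the sheaf $\cG$ is the cokernel of $(z_1,z_2,\tilde x')\colon\cO\to\cO^2\oplus I_B$, where $z_1,z_2$ are equations of $B'$ and $\tilde x'\in I_B$ lifts $x'$. The divisor $R'$ of $x'$ is smooth, so $\tilde x'$ has nonzero image in the fiber of $N^\vee$. Thus $\cG|_{B^\circ}$ is locally free along $Q$, while $I_{Q/B^\circ}$ is not.

We claim that $x$ does not lift to $\Ext^1(I_B,\cG)$. Since $I_B$ has projective dimension one, $\mathcal{E}xt^1(I_B,\cF)=\cF\otimes\cM$ functorially in $\cF$. A lift of $x$ would thus give a map $I_{R^\circ}=\cM^{-1}\to\cG|_{B^\circ}$ lifting the inclusion $I_{R^\circ}\subset I_{Q/B^\circ}$. The class of \eqref{eq_GB} would then come from
\[
\Ext^1_{B^\circ}(\cO_{R^\circ}(-Q),N^\vee)=H^0(R^\circ,(N^\vee\otimes\cM)|_{R^\circ}(Q))=H^0(R^\circ,N|_{R^\circ}(Q)).
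\]
This group is zero by Lemma \ref{lem_meet}(2), a contradiction.

So the connecting map $\Ext^1(I_B,I_{B'})\to\Ext^2(I_B,I_B)$ is injective, and by Lemma \ref{lem_N} it is bijective. Hence $\Ext^1(I_B,\cG)=\Ext^2(I_B,\cG)=0$. Since $x'$ spans $\Ext^1(I_{B'},I_B)$, Lemma \ref{lem_N} applied to $B'$ gives $\Ext^1(I_{B'},\cG)=0$ and $\dim\Ext^2(I_{B'},\cG)\le1$. The proposition follows.
\end{proof}

\begin{proposition}\label{prop_deform}
There are an irreducible variety $T$, a dominant morphism $T\to\cP_{46}$, $t\mapsto\sigma_t$, and a flat family of coherent sheaves $\cG_t$ on the sixfolds $X_1^{\sigma_t}$, such that at some point $0\in T$ over $\sigma_0$ we have $\cG_0=I_B\oplus I_{B'}$.
\end{proposition}

\begin{proof}
Coherent sheaves on the fibers of the family of Peskine sixfolds over $\Omega$ form an algebraic stack, locally of finite type \cite[Th\'eor\`eme 4.6.2.1]{LMB}. At $\cG$, its relative tangent space is $\Ext^1(\cG,\cG)$ and its relative obstructions lie in $\Ext^2(\cG,\cG)$. By Proposition \ref{prop_rigid}, the miniversal deformation space at this point is cut out in the germ $(\Omega,\sigma_0)$ by at most one equation. So some irreducible component of the stack contains $\cG$ and has image of codimension at most one in $\Omega$.

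Scaling the extension class shows that $I_B\oplus I_{B'}$ is a specialization of $\cG$, so it lies on the same component. Let $T$ be an irreducible smooth chart of this reduced component, containing that point. It is dense in the component, so its image in $\Omega$ has codimension at most one. The class $c_2(\cG_t)$ is algebraic, and is a parallel transport of $c_2(\cG_0)=B+B'$. By Lemma \ref{lem_meet}(3), $T$ maps into the irreducible hypersurface $\cP_{46}$, and therefore dominates it.
\end{proof}

\subsection{A fibration over $\bP^4$}
By \eqref{eq_IB}, the sheaf $\cG_0(1)$ has six sections and no higher cohomology. The sections generate it on $X^*=X\setminus(P\cup P')$, and so they define a morphism
\[
\psi_0\colon\mathbb{P}(\cG_0|_{X^*})\to\bP(C\oplus C')=\bP^5 .
\]
We regard its fibers as closed subschemes of $X^*$.

\begin{lemma}\label{lem_dP}
A general fiber $\Sigma$ of $\psi_0$ is a smooth projective quintic del Pezzo surface, and $\Sigma\cdot(h^2+B+B')\neq0$.
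\end{lemma}

\begin{proof}
Let $b\in C$ and $b'\in C'$ be general. Let $F\subset X\setminus P$ be the fiber of $\mathbb{P}(I_B|_{X\setminus P})\to\bP(C)$ over $[b]$, and define $F'\subset X\setminus P'$ in the same way. The fiber of $\psi_0$ over $[b+b']$ is $\Sigma=F\cap F'$.

The Cohen--Macaulay subschemes $B$ and $P'$ of $X$ meet properly, so $I_B\otimes\cO_{P'}$ injects into $\cO_{P'}$. The linear form $x$ vanishes on $P'$, hence it is zero as a section of $I_B(1)\otimes\cO_{P'}$. Since $x(b)\ne0$, we get $F\cap P'=\emptyset$. Similarly $F'\cap P=\emptyset$. As $P$ and $P'$ are disjoint, the closure of $\Sigma$ avoids both, and $\Sigma$ is projective.

The finite set $\Theta$ is disjoint from $B'$, so it misses $F'$ for general $b'$. Likewise $\Theta'$ misses $F$. Hence $\Sigma$ is a general fiber of a morphism to $\bP(C)\times\bP(C')$ from the blow-up of $X^*\setminus(\Theta\cup\Theta')$ along the transverse smooth centers $B$ and $B'$. It is therefore a smooth surface, with no component in the exceptional divisors $E$, $E'$. The classes $h-E$ and $h-E'$ are trivial on it, so
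\[
K_\Sigma=(-3h+E+E')|_\Sigma=-h .
\]
Outside $B\cup P$, the scheme $F$ is cut out by two general elements of $C^\vee$, and these generate $I_B(1)$ at the generic point of $B$. So the closure of $F\setminus B$ has class $h^2-B$. It follows that
\[
\Sigma=(h^2-B)(h^2-B'),\qquad\deg\Sigma=15-6-6+2=5 .
\]
Each component of $\Sigma$ has very ample anticanonical class, hence degree at least three. So $\Sigma$ is connected, and it is a quintic del Pezzo surface.

The numbers $\Sigma\cdot B$ and $\Sigma\cdot B'$ do not depend on the general point of $L_0$, and the involution of $L_0$ exchanges them. They are therefore equal, and $\Sigma\cdot(h^2+B+B')=5+2\,\Sigma\cdot B$ is odd.
\end{proof}

\begin{proposition}\label{prop_fib46}
For general $\sigma\in\cP_{46}$, the sixfold $X_1^\sigma$ is birational to a variety over $\bP^4$ whose generic fiber is a smooth quintic del Pezzo surface.
\end{proposition}

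\begin{proof}
Pull back the family of Proposition \ref{prop_deform} to a smooth irreducible curve $\Delta$ whose image contains $0$ and a general point of $T$. We get a family $\cX\to\Delta$ and a flat sheaf $\cG_\Delta$. After shrinking $\Delta$ around $0$, the six sections of $\cG_0(1)$ extend to a basis of $H^0(\cG_t(1))$ for all $t$. Let $\cX^*$ be the open set where they generate $\cG_\Delta(1)$, with $P\cup P'$ removed from the central fiber. We obtain a closed subscheme $\mathbb{P}(\cG_\Delta|_{\cX^*})\subset\cX^*\times\bP^5$, and a morphism extending $\psi_0$,
\[
\psi\colon\mathbb{P}(\cG_\Delta|_{\cX^*})\to\Delta\times\bP^5 .
\]

By flatness, near the central fiber $\cG_\Delta$ is locally the cokernel of a map $\cO^n\to\cO^{n+2}$. So the source of $\psi$ has dimension at least eight at every point over $0$. For general $p$, the fiber $\psi^{-1}(0,p)=\Sigma$ is smooth of dimension two. Hence $\psi$ and its source are smooth along $\Sigma$. Since $\Sigma$ is compact, each nearby fiber of $\psi$ has a connected component which is a quintic del Pezzo surface of class $\Sigma$, under parallel transport.

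The map $\psi$ need not be proper, so we must exclude further components. Let $\Gamma\subset\cX\times\bP^5$ be the closure of the part of $\mathbb{P}(\cG_\Delta|_{\cX^*})$ over the locus where $\cG_\Delta$ is locally free. It is integral and flat over $\Delta$. It agrees with the source of $\psi$ near $\Sigma$, because $\Sigma\not\subset B\cup B'$. For general $t$, the fiber $\Gamma_t$ is integral and is generically a $\bP^1$-bundle over $X_t$. Monodromy permutes the components of a general fiber of $\Gamma_t\to\bP^5$ transitively. So this fiber consists of $k\ge1$ quintic del Pezzo surfaces, all of class $\Sigma$.

On the other hand, the cycle of a general fiber of $\Gamma_0\to\bP^5$ is the sum of $\Sigma$ and a cycle supported on $P\cup P'$. The class of the fiber is constant in the family, so
\[
(k-1)\Sigma=m\,hP+m'\,hP'\quad\text{in }H^8(X,\ZZ)
\]
for some integers $m,m'$. Intersect with $h^2+B+B'$. The right side gives zero by Lemma \ref{lem_meet}(3), so $k=1$ by Lemma \ref{lem_dP}.

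Finally, let $\Gamma_t'\subset\Gamma_t$ be the preimage of a general hyperplane $\bP^4\subset\bP^5$. It is irreducible by Bertini, and its general fiber over $\bP^4$ is a smooth quintic del Pezzo surface. A general fiber of $\Gamma_t\to X_t$ is a line in $\bP^5$, which meets the hyperplane once. So $\Gamma_t'\to X_t$ is birational.
\end{proof}

\begin{theorem}\label{thm46}
For every $\sigma\in\cP_{46}$ the sixfold $X_1^\sigma$ is rational.
\end{theorem}

\begin{proof}
For general $\sigma\in\cP_{46}$ this follows from Proposition \ref{prop_fib46} and \cite{SD}. Since $\cP_{46}$ is irreducible, \cite{KT} gives the result for all $\sigma\in\cP_{46}$.
\end{proof}

\section{Open questions}\label{sec_open}

The first discriminants with an associated K3 surface that we leave open are $50$ and $54$. If a smooth Peskine sixfold contains three pairwise disjoint spaces $\bP^3$ as in Section \ref{sec_one}, then the sum of their classes spans with $h^3$ and $\pi$ a lattice of determinant $54$. This suggests a starting point for a deformation argument like that of Section \ref{sec46}, but we do not know a rational fibration which deforms along $\cP_{54}$.

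It is also unclear whether rationality should be expected for all discriminants with an associated K3 surface. For cubic fourfolds, the preprint \cite{OAI} asserts that it fails in large discriminant. Are there infinitely many $d$ for which all members of $\cP_d$ are rational?

Lastly, Proposition \ref{prop_disc30} parametrizes $\cP_{30}$ by a linear system, while our description of $\cP_{46}$ is only local. It would be interesting to have an explicit construction of the general trivector of discriminant $46$ from its K3 surface of genus $24$.

\end{document}
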